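\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \underline{\textit{#1}:}\ }

\begin{document}
\title{On the Achievable Degrees of Freedom of SISO Interference and X Channels
with Delayed CSIT: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the degrees of freedom (DoF) results of Abdoli, Ghasemi,
and Khandani for the $K$-user single-antenna interference channel and the
$2\times K$ X channel with delayed channel state information at the transmitters.
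Every $K$ and every message order is covered. The first phase of the original
interference channel scheme is shown to be unnecessary for $K\ge5$, and for $K=3,4$
it is replaced by a three-slot block. A single parity check replaces all random
precoding. The resulting DoF for private messages in the interference channel
strictly exceeds the original value for every $K\ge3$. In particular, three users
can deliver seven symbols in six time slots.
\end{abstract}

\section{Introduction}
The degrees of freedom (DoF) of a wireless network depend on the channel state
information available at its transmitters (CSIT). With instantaneous CSIT, the
$K$-user single-input single-output (SISO) interference channel (IC) has $K/2$ DoF
\cite{CJ}. In fast fading, feedback reveals only past channel states. Maddah-Ali and
Tse \cite{MAT} discovered that such delayed CSIT still increases the DoF of a
multi-antenna broadcast channel. Gains with distributed single-antenna transmitters
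were then found in \cite{MJS,GMK}.

Abdoli, Ghasemi, and Khandani \cite{AGK} treated the $K$-user IC and the $2\times K$
X channel. Their two theorems give an achievable DoF for messages of each order $m$,
that is, messages wanted by $m$ receivers. The proofs use randomly precoded
multi-phase schemes, two appendices on linear independence, and two more on closed
forms.

In this paper, we prove both theorems in full from two small transmission blocks and
one induction. No result of \cite{AGK} is assumed. The only outside result used is
the coding theorem for a point-to-point fading channel.

Section~\ref{sec:model} sets up the model, Section~\ref{sec:prior} reviews earlier
work, and Section~\ref{sec:main} states the results. The two theorems are proved in
Sections~\ref{sec:ic} and~\ref{sec:x}, and Section~\ref{sec:end} concludes.

\section{System Model}\label{sec:model}
There are $K\ge2$ receivers RX$_j$. The IC has $K$ transmitters TX$_i$, and the X
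channel has two. In time slot $t$,
\[
y_j(t)=\sum_i h_{ji}(t)x_i(t)+z_j(t).
\]
The noise is i.i.d.\ $\mathcal{CN}(0,1)$, and each input has average power at most
$P$. The gains $h_{ji}(t)$ are i.i.d.\ over $i,j,t$ with a continuous (atomless)
distribution. In slot $t$, the transmitters have all gains of the earlier slots. The
receivers have all gains when they decode.

An order-$m$ message of \emph{type} $(i,\cS)$, where $|\cS|=m$, is held by TX$_i$ and
must be decoded by every receiver in $\cS\subseteq\{1,\dots,K\}$. The IC has the types
with $i\in\cS$, and the X channel has all types with $i\in\{1,2\}$. Messages of order
one are \emph{private}. We say that $D$ DoF is achievable for order $m$ if these
messages can be sent reliably at sum rate $D\log_2P+o(\log_2P)$. Every smaller value
is then achievable as well.

A \emph{linear scheme} carries finitely many complex symbols, each with a type, in a
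fixed number of slots. Each input is a linear combination of the symbols of its
transmitter, with coefficients that are measurable functions of past gains. A
receiver \emph{knows} a linear form in the symbols if that form is a linear
combination of its noiseless outputs, with coefficients that may depend on all gains.
The scheme \emph{delivers} its symbols if, almost surely, each is known to all
receivers that want it. The following standard fact, proved in
Appendix~\ref{app:noise}, lets us drop the noise.

\begin{lemma}\label{lem:noise}
If a linear scheme delivers $M$ order-$m$ symbols in $\tau$ slots, then $M/\tau$ DoF
is achievable for order $m$.
\end{lemma}

Delivery is an identity in the symbol values, and the fading is i.i.d.\ in time. A
scheme may therefore be run after other transmissions, with its symbols replaced by
any linear forms that the respective transmitters can compute by then.

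A \emph{batch} of order $m$ consists of one symbol of each order-$m$ type. Order $m$
has \emph{cost} $c$ if some linear scheme delivers a positive whole number of batches
using $c$ slots per symbol. By Lemma~\ref{lem:noise}, $1/c$ DoF is then achievable.

Finally, a nonzero polynomial in independent atomless random variables is almost
surely nonzero, by Fubini's theorem and induction on the number of variables. All our
almost-sure claims follow from this. In particular, we may assume that no gain is zero.

\section{Prior Art}\label{sec:prior}
Three earlier ideas enter our proof.
\begin{itemize}
\item \emph{Raising the Order} \cite{MAT}: Equations overheard by unintended receivers
are combined into symbols wanted by one more receiver, and the process is repeated.
\item \emph{Redundancy and Nulling} \cite{MJS,GMK}: A transmitter uses more slots than
it has symbols, so that any receiver can eliminate its signal. This gave $9/8$ DoF for
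the $3$-user IC and $6/5$ for the $2\times2$ X channel.
\item \emph{Distributed Order Raising} \cite{AGK}: Two transmitters are active at a
time, and each overheard equation involves only one of them. In the IC, one further
slot serves several receivers at once.
\end{itemize}

Larger DoF values are now known for private messages in the IC. Kang and Choi
\cite{KC} obtain $2K/(K+2)$ in Gaussian fading, and values growing with $K$ are
reported in \cite{CSG}. The argument of \cite{KC} is the simplest earlier route we
know to the case $m=1$ of Theorem~\ref{th:ic} below. It pairs slots whose channel
matrices match. Since exact matches have probability zero, it needs the quantization
and long waiting times of ergodic alignment \cite{NGJV}. It treats neither orders
$m\ge2$ nor the X channel, and for these statements we know no proof other than that
of \cite{AGK}. Multi-antenna extensions of \cite{AGK} appear in \cite{HC,TAV}. For
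linear schemes, \cite{LAS} proves the upper bounds $6/5$ for the $2\times2$ X channel
and $9/7$ for the $3$-user IC.

\section{Main Contributions and Results}\label{sec:main}
\subsection{Main Contributions}
\begin{enumerate}
\item[(a)] \emph{No First Phase for $K\ge5$}: An order-$2$ message in the IC is decoded
by its sender's own receiver, so it can carry private data. We show that this already
beats the private-message value of \cite{AGK} when $K\ge5$.
\begin{itemize}
\item \emph{Comparison with \cite{AGK}}: The phase with $K$ active transmitters and
$(K-1)^2+1$ slots disappears, together with its linear independence proof.
\end{itemize}
\item[(b)] \emph{A Three-Slot Block for $K=3,4$}: Seven symbols are sent in three
slots, after which three scalars complete the decoding.
\begin{itemize}
\item \emph{Comparison with \cite{CJ,KC}}: The alignment pattern is the three-slot one
of \cite{CJ}, imposed here after the transmission. As in \cite{KC}, each transmitter
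then broadcasts one scalar, but no matching of channel states is needed.
\end{itemize}
\item[(c)] \emph{One Parity Check for All Orders}: One transmitter sends uncoded
symbols and the other sends symbols that sum to zero. Decodability is then the
invertibility of a matrix with independent entries.
\begin{itemize}
\item \emph{Comparison with \cite{AGK}}: The order-raising induction and its slot
counts are theirs, and this matrix appears at the end of their Appendix~B. Our choice
of inputs produces it at once, which removes the random precoders, null vectors, and
rank lemmas. One summation by parts replaces both partial-fraction derivations of the
closed forms.
\end{itemize}
\end{enumerate}

\subsection{Main Results}
For given $K$ and $m$, write $r=K-m$, $p_j=\frac{j}{2j+1}$, and
$\pi_\ell=\prod_{j=\ell+1}^{r}p_j$. Define
\begin{align}
A_m&=-\frac{r(r-1)}{2m(4r^2-1)}+\sum_{\ell=0}^{r-1}
\frac{(r-\ell+1)(3\ell^2+\ell-1)}{2(K-\ell)(4\ell^2-1)}\,\pi_\ell,
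&&2\le m\le K,\label{eq:A}\\
A_1&=\frac{K-2}{K(K-1)^2}+\frac{K-2}{K-1}A_2,\label{eq:A1}\\
B_m&=\sum_{\ell=0}^{r-1}\frac{(r-\ell)(\ell+1)}{(K-\ell)(2\ell+1)}\,\pi_\ell,
&&1\le m\le K.\label{eq:B}
\end{align}
The following are Theorems 1 and 2 of \cite{AGK}. The last sentence of
Theorem~\ref{th:ic} is an addition.

\begin{theorem}\label{th:ic}
For $K\ge2$ and $1\le m\le K$, the $K$-user SISO IC with delayed CSIT achieves
$1/(1-A_m)$ DoF for order $m$. For $K\ge3$, private messages achieve
\begin{equation}\label{eq:private}
\max\Big\{\frac1{1-A_2},\ \frac7{6-3A_3}\Big\}>\frac1{1-A_1}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:x}
For $K\ge2$ and $1\le m\le K$, the $2\times K$ SISO X channel with delayed CSIT
achieves $1/(1-B_m)$ DoF for order $m$.
\end{theorem}

We use \eqref{eq:A} and \eqref{eq:B} only through $A_K=B_K=0$ and the following
identities, which are verified in Appendix~\ref{app:closed}:
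\begin{align}
A_m&=p_{K-m}\Big(\frac1{m+1}+\frac{m-1}{m}A_{m+1}\Big),&&2\le m<K,\label{eq:recA}\\
B_m&=p_{K-m}\Big(\frac1{m+1}+\frac{m}{m+1}B_{m+1}\Big),&&1\le m<K.\label{eq:recB}
\end{align}

\subsection{Numerical Comparison}
Table~\ref{tab} evaluates the three terms of \eqref{eq:private} for small $K$. Our
values lie between those of \cite{AGK} and those of \cite{KC}. Unlike the latter, they
come from schemes whose length does not depend on $P$.

\begin{table}[h]
\caption{Achievable DoF for private messages in the IC}\label{tab}
\centering
\begin{tabular}{lccc}
\toprule
$K$ & $3$ & $4$ & $5$\\
\midrule
$1/(1-A_1)$, from \cite{AGK} & $36/31$ & $45/38$ & $1400/1171$\\
$1/(1-A_2)$ & $9/8$ & $20/17$ & $2100/1747$\\
$7/(6-3A_3)$ & $7/6$ & $28/23$ & $150/121$\\
\bottomrule
\end{tabular}
\end{table}

\section{Proof of Theorem 1}\label{sec:ic}
We begin with three users and then turn to general $K$.

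\subsection{The $3$-user Interference Channel}
Over three slots, write $\by_j=\sum_i\bH_{ji}\bx_i$, where $\bx_i\in\mathbb C^3$ and
$\bH_{ji}$ is diagonal with entries $h_{ji}(t)$. TX$_1$ sends three symbols uncoded.
TX$_2$ and TX$_3$ each send two symbols followed by the negative of their sum. Thus
$\bx_2$ and $\bx_3$ have zero sum, and seven symbols are sent.

\begin{lemma}\label{lem:three}
After these slots, each TX$_i$ can compute a linear form $s_i$ in $\bx_i$ such that,
almost surely, $(\by_j,s_1,s_2,s_3)$ determines $\bx_j$ for $j=1,2,3$.
\end{lemma}
\begin{IEEEproof}
Let $\bw$ be the cross product of the vectors $(1/h_{12}(t))_t$ and
$(1/h_{13}(t))_t$. Its entries are $2\times2$ determinants in independent atomless
variables, so they are almost surely nonzero. Hence $\bv_i=\bH_{1i}^{-1}\bw$, $i=2,3$,
has zero sum and no zero entry. By Gaussian elimination, choose a nonzero row vector
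$\ba$ of length three with
\[
\ba\bH_{21}^{-1}\bH_{23}\bv_3=\ba\bH_{31}^{-1}\bH_{32}\bv_2=0.
\]
Set $s_1=\ba\bx_1$ and $s_i=v_i(2)x_i(1)-v_i(1)x_i(2)$ for $i=2,3$.

By linearity, it suffices to show that $s_1=s_2=s_3=0$ and $\by_j=0$ force $\bx_j=0$.
The first condition means that $\ba\bx_1=0$ and $\bx_i=\lambda_i\bv_i$ for $i=2,3$ and
some scalars $\lambda_i$. Then $\by_1=\bH_{11}\bx_1+(\lambda_2+\lambda_3)\bw$, and
\begin{align*}
\ba\bH_{11}^{-1}\by_1&=(\lambda_2+\lambda_3)\,\big[\ba\bH_{11}^{-1}\bw\big],\\
\ba\bH_{j1}^{-1}\by_j&=\lambda_j\,\big[\ba\bH_{j1}^{-1}\bH_{jj}\bv_j\big],
\qquad j=2,3.
\end{align*}
The vectors $\ba,\bw,\bv_2,\bv_3$ depend only on the cross gains. Given those gains,
each bracket is a nonzero linear form in the direct gains or their reciprocals, so it
is almost surely nonzero. For $j=2,3$, therefore, $\by_j=0$ gives $\lambda_j=0$.
Likewise, $\by_1=0$ gives $\lambda_2+\lambda_3=0$, and hence $\bx_1=0$.
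\end{IEEEproof}

Broadcasting $s_1,s_2,s_3$ in turn delivers seven symbols in six slots, and
$7/6>36/31$.

\subsection{The $K$-user Interference Channel}
Fix a set $\cS$ of $m<K$ receivers, and let $r=K-m$. A \emph{parity block} for $\cS$
lasts $r+1$ slots and has two active transmitters. The \emph{leader} TX$_i$ sends
$r+1$ symbols $a(1),\dots,a(r+1)$ uncoded. The \emph{helper} TX$_{i'}$ sends $r$
symbols followed by the negative of their sum. All $2r+1$ symbols are wanted by $\cS$.
Every receiver RX$_j$ then knows
\begin{equation}\label{eq:L}
L_j=\sum_{t=1}^{r+1}\frac{y_j(t)}{h_{ji'}(t)}
=\sum_{t=1}^{r+1}\frac{h_{ji}(t)}{h_{ji'}(t)}\,a(t),
\end{equation}
and the leader can compute each $L_j$ after the block. We call the $r$ forms $L_j$
with $j\notin\cS$ the \emph{overheard forms}.

\begin{lemma}\label{lem:parity}
Almost surely, a receiver in $\cS$ that knows the overheard forms knows all $2r+1$
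symbols.
\end{lemma}
\begin{IEEEproof}
Counting its own, the receiver knows $r+1$ of the forms \eqref{eq:L}. Their square
coefficient matrix has independent atomless entries, so it is almost surely
invertible. This yields every $a(t)$, and the helper's symbols follow by subtraction.
\end{IEEEproof}

\step{Orders $2\le m\le K$}
We show by downward induction that order $m$ has cost $1-A_m$. For $m=K$, use time
division. Let $2\le m<K$, and suppose that the scheme for order $m+1$ carries $n$
batches. We run $n$ copies of the three steps below, pooling their batches in the
second step, and describe one copy.

\emph{Transmission}: Arrange each $m$-set $\cS$ in a cycle. For each $i\in\cS$, run a
parity block for $\cS$ with $i$ as leader and its successor as helper. Each member of
$\cS$ leads once and helps once, so $2r+1$ batches are sent. Write $L(i,\cS,j)$ for the
form overheard by RX$_j$ in the block for $\cS$ led by $i$.

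\emph{Differences}: The overheard forms are partitioned into the groups
\[
\mathcal G(i,\cT)=\{L(i,\cT\setminus\{j\},j):\ j\in\cT\setminus\{i\}\},
\qquad |\cT|=m+1,\quad i\in\cT.
\]
By Lemma~\ref{lem:parity}, it suffices that all receivers in $\cT$ come to know all
$m$ members of $\mathcal G(i,\cT)$. TX$_i$ can compute them. It fixes one as a
\emph{reference} and subtracts it from the others, obtaining $m-1$ symbols of type
$(i,\cT)$. Over all groups, these make $m-1$ batches of order $m+1$, which we deliver
by induction. Each receiver in $\cT\setminus\{i\}$ already knew one member, so it now
knows the whole group. RX$_i$ lacks only the reference.

\emph{References}: For each $\cT$, use one slot in which every TX$_i$, $i\in\cT$, sends
the reference of $\mathcal G(i,\cT)$. RX$_i$ knows all these references but its own,
and so obtains that one too. This completes the delivery.

Each $\cT$ accounts for $m(m+1)$ overheard forms. The last two steps therefore use
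\[
\kappa=\frac{m-1}{m}(1-A_{m+1})+\frac1{m(m+1)}
=1-\frac1{m+1}-\frac{m-1}{m}A_{m+1}
\]
slots per overheard form. A block carries $2r+1$ symbols, takes $r+1$ slots, and leaves
$r$ such forms. The cost is thus
\begin{equation}\label{eq:cost}
\frac{r+1+r\kappa}{2r+1}=1-p_r(1-\kappa),
\end{equation}
which equals $1-A_m$ by \eqref{eq:recA}.

\step{Private messages}
RX$_i$ decodes every order-$2$ message of TX$_i$. Splitting the private message of
TX$_i$ among these messages achieves $1/(1-A_2)$ DoF. This settles $K=2$, where
$A_1=A_2=0$.

For $K\ge3$, we may instead run the block of Lemma~\ref{lem:three} once for each
triple of users. The resulting forms $s_i$ make one batch of order $3$. After enough
repetitions, we deliver these batches at cost $1-A_3$. Seven private symbols then take
$3+3(1-A_3)$ slots, which gives $7/(6-3A_3)$ DoF.

It remains to check the inequality in \eqref{eq:private}. We use \eqref{eq:A1} and
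\eqref{eq:recA}.
\begin{itemize}
\item For $K=3$, we have $(A_3,A_2,A_1)=(0,\frac19,\frac5{36})$, and
$\frac76>\frac{36}{31}$.
\item For $K=4$, we have $(A_3,A_2,A_1)=(\frac1{12},\frac3{20},\frac7{45})$, and
$\frac{28}{23}>\frac{45}{38}$.
\item For $K\ge5$, all terms in \eqref{eq:recA} are nonnegative, so
$A_3\ge p_{K-3}/4\ge\frac1{12}$. Hence
\[
A_2\ge\frac38\cdot\frac{K-2}{2K-3}>\frac{K-2}{K(K-1)},
\]
because $3K(K-1)-8(2K-3)=(K-5)(3K-4)+4>0$. By \eqref{eq:A1}, $A_1$ is the average of
$\frac{K-2}{K(K-1)}$ and $A_2$ with weights $\frac1{K-1}$ and $\frac{K-2}{K-1}$.
Therefore $A_1<A_2$.
\end{itemize}
This proves Theorem~\ref{th:ic}.

\section{Proof of Theorem 2}\label{sec:x}
The same induction shows that order $m$ has cost $1-B_m$, starting from time division
at $m=K$. Let $1\le m<K$. For each $m$-set $\cS$, run two parity blocks, with TX$_1$
and TX$_2$ exchanging roles. Again $2r+1$ batches are sent. The groups are now
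\[
\mathcal G(i,\cT)=\{L(i,\cT\setminus\{j\},j):\ j\in\cT\},
\qquad |\cT|=m+1,\quad i\in\{1,2\}.
\]
Each has $m+1$ members, and \emph{every} receiver in $\cT$ knows one of them.
Delivering the $m$ differences from a reference, as symbols of type $(i,\cT)$, thus
reveals the group to all of $\cT$. The third step is not needed, and
$\kappa=\frac m{m+1}(1-B_{m+1})$. By \eqref{eq:cost} and \eqref{eq:recB}, the cost is
$1-B_m$. This proves Theorem~\ref{th:x}.

\section{Conclusion}\label{sec:end}
Both theorems of \cite{AGK} follow from a parity block, an induction on the message
order, and a three-slot block that is needed only for the IC with three or four users.
The same argument strictly improves the private-message value of \cite{AGK} for the IC
whenever $K\ge3$. Only achievability has been addressed here.

\appendices
\section{Proof of Lemma~\ref{lem:noise}}\label{app:noise}
In each slot, divide all inputs by one plus the largest Euclidean norm of a
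transmitter's coefficient vector. This common factor depends only on past gains, and
the receivers can undo it. By the Cauchy--Schwarz inequality, the power constraint now
holds whenever each of the $M$ symbols has average power at most $P/M$.

With the noise restored, the combination that recovers a symbol $u$ returns $u$ plus
noise. Given the gains, this noise is circular Gaussian with almost surely finite
variance, and it is independent of all symbols. Let $V$ be the maximum of $1$ and these
finitely many variances. Repeating the scheme turns each symbol position into an
i.i.d.\ fading channel to each receiver that wants it, with the state known at that
receiver.

On such a channel, with noise variance at most $V$, Gaussian random codes of power
$P/M$ achieve every rate below
\[
C(P)=\mathbb E\log_2\Big(1+\frac{P}{MV}\Big)
\]
\cite[Sec.~5.4.5]{TV}. We code each position separately, and a union bound covers all
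positions and receivers. Since $V\ge1$, dominated convergence gives
$C(P)/\log_2P\to1$. The sum rate per slot is therefore
$(M/\tau)\log_2P+o(\log_2P)$.

\section{Closed Forms for the Recursions \eqref{eq:recA} and \eqref{eq:recB}}
\label{app:closed}
Let $d=2$ for \eqref{eq:recA} and $d=1$ for \eqref{eq:recB}, and let $G_m$ solve the
recursion with $G_K=0$. We show that $G_m$ equals \eqref{eq:A} or \eqref{eq:B},
respectively. This is clear for $m=K$, so let $r\ge1$. With $c_m=m+1-d$, both
recursions read
\[
\frac{G_m}{c_m}=p_{K-m}\Big(\frac1{(m+1)(m+1-d)}+\frac{G_{m+1}}{c_{m+1}}\Big).
\]
Iterating, as is done for a related recursion in \cite{HC}, gives
\begin{equation}\label{eq:G}
G_m=\sum_{\ell=0}^{r-1}\frac{c_m\pi_\ell}{(K-\ell)(K-\ell-d)}
=\frac1d\sum_{\ell=0}^{r-1}\pi_\ell\,(f_\ell-f_{\ell+d}),
\qquad f_\ell=1-\frac{c_m}{K-\ell}=\frac{r-\ell+d-1}{K-\ell}.
\end{equation}
Put $\pi_{-1}=\pi_{-2}=0$. Since $p_0=0$, we have $\pi_{\ell-1}=p_\ell\pi_\ell$ and
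$\pi_{\ell-2}=p_\ell p_{\ell-1}\pi_\ell$ for $0\le\ell\le r$. Also $\pi_r=1$ and
$f_{r+d-1}=0$. Summation by parts in \eqref{eq:G} now yields
\begin{align*}
d=1:&\qquad G_m=\sum_{\ell=0}^{r-1}f_\ell\,(1-p_\ell)\,\pi_\ell,\\
d=2:&\qquad G_m=\frac12\sum_{\ell=0}^{r-1}f_\ell\,(1-p_\ell p_{\ell-1})\,\pi_\ell
-\frac{p_rp_{r-1}}{2m}.
\end{align*}
These are \eqref{eq:B} and \eqref{eq:A}, because
$1-p_\ell=\frac{\ell+1}{2\ell+1}$ and
$p_\ell p_{\ell-1}=\frac{\ell(\ell-1)}{4\ell^2-1}$.

\begin{remark}
The limits computed in \cite{AGK} can also be read from \eqref{eq:G}. For fixed
$k=K-\ell$, the product $\pi_\ell$ increases to $2^{m-k}$ as $K\to\infty$. Hence
$G_m\to c_m\sum_{k>m}\frac{2^{m-k}}{k(k-d)}$. This gives $1/(1-B_1)\to1/\ln2$ and,
with \eqref{eq:A1}, $1/(1-A_1)\to4/(6\ln2-1)$.
\end{remark}

\begin{thebibliography}{12}
\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of
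freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory},
vol.~54, no.~8, 2008, arXiv:0707.0323.
\bibitem{MAT} M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state
information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7,
2012, arXiv:1010.1499.
\bibitem{MJS} H.~Maleki, S.~A. Jafar, and S.~Shamai, ``Retrospective interference
alignment,'' in \emph{Proc. IEEE ISIT}, 2011, arXiv:1009.3593.
\bibitem{GMK} A.~Ghasemi, A.~S. Motahari, and A.~K. Khandani, ``On the degrees of
freedom of X channel with delayed CSIT,'' in \emph{Proc. IEEE ISIT}, 2011.
\bibitem{AGK} M.~J. Abdoli, A.~Ghasemi, and A.~K. Khandani, ``On the degrees of freedom
of $K$-user SISO interference and X channels with delayed CSIT,'' \emph{IEEE Trans.
Inf. Theory}, vol.~59, no.~10, 2013, arXiv:1109.4314.
\bibitem{KC} M.~G. Kang and W.~Choi, ``Ergodic interference alignment with delayed
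feedback,'' \emph{IEEE Signal Process. Lett.}, 2013, arXiv:1303.3100.
\bibitem{CSG} D.~Castanheira, A.~Silva, and A.~Gameiro, ``Retrospective interference
alignment: Degrees of freedom scaling with distributed transmitters,'' \emph{IEEE
Trans. Inf. Theory}, 2017.
\bibitem{NGJV} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic
interference alignment,'' arXiv:0901.4379.
\bibitem{HC} C.~Hao and B.~Clerckx, ``Degrees-of-freedom of the $K$-user MISO
interference channel with delayed local CSIT,'' arXiv:1502.07123.
\bibitem{TAV} M.~Torrellas, A.~Agustin, and J.~Vidal, ``DoF-delay trade-off for the
$K$-user MIMO interference channel with delayed CSIT,'' arXiv:1504.05498.
\bibitem{LAS} S.~Lashgari, A.~S. Avestimehr, and C.~Suh, ``Linear degrees of freedom of
the X-channel with delayed CSIT,'' arXiv:1309.0799.
\bibitem{TV} D.~Tse and P.~Viswanath, \emph{Fundamentals of Wireless Communication}.
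Cambridge University Press, 2005.
\end{thebibliography}
\end{document}
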